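\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of relative Szeg\H{o} asymptotics\\ for Toeplitz determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

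\begin{document}
\maketitle

\begin{abstract}
We give a short proof, under the original hypotheses, of the theorems of Duits and Kozhan on the ratio of Toeplitz determinants $D_n(\e^h\dd\mu)/D_n(\dd\mu)$. Once its leading term is removed, the ratio is exactly the value of one fixed Fredholm determinant at the shifted sequence of Verblunsky coefficients. This determinant is continuous on the compact space of two-sided sequences, which gives both the comparison theorem and a formula for the limit along any right limit. For constant sequences, which correspond to measures on an arc, we evaluate it by splitting a $2\times2$ matrix symbol into two commuting parts.
\end{abstract}

\section{Introduction}

Throughout, $\mu$ is a finite positive measure of infinite support on the unit circle $\T$. Its Toeplitz matrices and determinants are
$$
T_n(\dd\mu)=\Big(\int z^{k-j}\,\dd\mu(z)\Big)_{j,k=0}^{n-1},\qquad D_n(\dd\mu)=\det T_n(\dd\mu).
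$$
Write $K_n(z,w)$ for the kernel of the orthogonal projection in $L^2(\mu)$ onto the polynomials of degree less than $n$. Our subject is the behavior for large $n$ of
\begin{equation}\label{eq:Psi}
\Psi_n(h,\mu)=\frac{D_n(\e^h\dd\mu)}{D_n(\dd\mu)}\,\exp\Big(-\int h(z)K_n(z,z)\,\dd\mu(z)\Big),
\end{equation}
where $h(z)=\sum_k h_kz^k$ is a complex-valued function on $\T$. In probabilistic terms, \eqref{eq:Psi} is the Laplace transform of a centered linear statistic of the orthogonal polynomial ensemble defined by $\mu$.

For arclength measure and smooth $h$, the Strong Szeg\H{o} Limit Theorem says that $\Psi_n$ tends to $\exp\sum_{k\ge1}kh_kh_{-k}$; see \cite{DIK} for its history. Widom \cite{WidomArc} treated smooth symmetric weights on an arc. Duits and Kozhan \cite{DK}, building on work of Breuer and Duits \cite{BD} on the real line, discovered that no regularity of $\mu$ is needed. They showed that the asymptotics of $\Psi_n$ are governed by the Verblunsky coefficients with index near $n$, that $\Psi_n$ converges along every right limit of these coefficients, and that the limit is the exponential of an explicit quadratic form when the right limit is constant.

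The proof of the first two facts in \cite{DK} expands $\log\Psi_n(th,\mu)$ in cumulants, bounds and localizes each of them, and applies Montel's theorem twice, first to reach $t=1$ and then to reach complex $h$. For the third, the CMV matrix is unwrapped, and a long computation modulo finite rank operators produces triangular parts with a trace class commutator. We know of no other proof in this generality. Among later works, Breuer and Ofner \cite{BO} obtain mesoscopic analogues, again through cumulants, and Courteaut, Johansson and Viklund \cite{CJV} treat arclength measure on smooth Jordan arcs, with $h$ of class $C^{4+\varepsilon}$.

Here all three facts are derived from an exact identity,
\begin{equation}\label{eq:idea}
\Psi_n(h,\mu)=\det\big(\e^{-PAP}\,P\e^{A}P\big)_{\ran P},\qquad A=h(\cC_\beta).
\end{equation}
In it, $\beta$ is the sequence of Verblunsky coefficients shifted by $n$, $\cC_\beta$ is the two-sided CMV matrix of $\beta$, and $P$ projects $\ell^2(\Z)$ onto the negative indices. The right-hand side makes sense for every two-sided sequence $\beta$, and one differentiation shows that it is continuous in $\beta$. This proves the first two facts. No logarithm is taken and $P\e^AP$ is not inverted, so large or complex $h$ need no separate argument. For the third fact we can work directly with the constant two-sided sequence. There $A$ is a sum of two block triangular operators that commute exactly, and the determinant is evaluated in a few lines.

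Several of the tools are borrowed. The use of right limits, CMV matrices and triangular splittings in this problem is due to \cite{BD,DK}. Determinants like \eqref{eq:idea} belong to the operator approach to Szeg\H{o}'s theorem \cite{WidomBlock,BH}, and for Toeplitz operators they were studied by Ehrhardt \cite{E}. Lemma~\ref{lem:pincus} is a case of his version of the Helton--Howe--Pincus formula, and we include a proof. Controlling $\det P\e^AP$ through Hilbert--Schmidt norms of off-diagonal blocks is familiar from \cite{Otte,BOtte} and \cite[Lem.~4.2]{DK}. The splitting in Section~\ref{sec:symbol} is the device behind the commutative Wiener--Hopf factorization of Khrapkov \cite{Kh} and Daniele \cite{Da}. Our contribution is to treat \eqref{eq:idea} as a continuous function of a two-sided sequence, and to observe that this splitting applies to the CMV symbol.

\section{Statement of results}

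The three theorems below are the main results of \cite{DK}, whose arXiv numbering we quote. The test functions are the same as there: the complex-valued functions in
$$
\BB=\BB_{\frac12}=\Big\{h:\T\to\C\ \Big|\ \|h\|_{\BB}=\sum_{k\in\Z}\sqrt{1+|k|}\,|h_k|<\infty\Big\}.
$$

\subsection{Comparison of two measures}

The monic orthogonal polynomials of $\mu$ obey the Szeg\H{o} recursion
$$
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n z^n\overline{\Phi_n(1/\bar z)},\qquad n\ge0.
$$
The numbers $\alpha_n=\alpha_n(\mu)$ lie in the open unit disk and are called the Verblunsky coefficients of $\mu$. In what follows, $\{n_j\}$ is any sequence of positive integers tending to infinity.

\begin{theorem}[{\cite[Thm.~2.1]{DK}}]\label{thm:compare}
If $\alpha_{n_j+k}(\mu)-\alpha_{n_j+k}(\tilde\mu)\to0$ as $j\to\infty$ for each $k\in\Z$, then
$$
\lim_{j\to\infty}\big(\Psi_{n_j}(h,\mu)-\Psi_{n_j}(h,\tilde\mu)\big)=0,\qquad h\in\BB.
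$$
\end{theorem}

We prove this in Section~\ref{sec:soft}.

\subsection{Measures on an arc}

Fix $\alpha\in\C$ with $|\alpha|\le1$, and put
$$
\rho=\sqrt{1-|\alpha|^2},\qquad \omega=\omega(\theta)=2\arccos\big(\rho\cos\tfrac\theta2\big),\qquad 0<\theta<2\pi.
$$
To a function $h(\e^{\ii\theta})=a_0+2\sum_{j\ge1}(a_j\cos j\theta+b_j\sin j\theta)$ in $\BB$ we attach three functions of $\theta$,
\begin{equation}\label{eq:AB}
\cA^h=a_0+2\sum_{j\ge1}a_j\cos j\omega,\qquad
g=2\sum_{j\ge1}b_j\frac{\sin j\omega}{\sin\frac\omega2},\qquad
\cB^h=\big(\sin\tfrac\theta2+|\alpha|\cos\tfrac\theta2\big)g.
\end{equation}
In terms of the Fourier coefficients of $\cA^h$ and $\cB^h$, let
\begin{equation}\label{eq:Q}
Q_\alpha(h)=\sum_{k\ge1}k\big(\cA^h_k\cA^h_{-k}+\cB^h_k\cB^h_{-k}\big).
\end{equation}
This depends on $\alpha$ only through $|\alpha|$.

\begin{theorem}[{\cite[Thm.~2.4]{DK}}]\label{thm:arc}
For $h\in\BB$ the series \eqref{eq:Q} converges absolutely. If $\alpha_{n_j+k}(\mu)\to\alpha$ as $j\to\infty$ for each $k\in\Z$, then
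$$
\lim_{j\to\infty}\Psi_{n_j}(h,\mu)=\e^{Q_\alpha(h)},\qquad h\in\BB.
$$
\end{theorem}

\begin{corollary}[{cf.\ \cite[Prop.~2.5]{DK}}]\label{cor:lopez}
If $|\alpha_n|\to|\alpha|$ and $\alpha_{n+1}-\alpha_n\to0$, then $\Psi_n(h,\mu)\to\e^{Q_\alpha(h)}$ for all $h\in\BB$.
\end{corollary}

Both are proved in Section~\ref{sec:arc}.

\begin{remark}
The corollary covers the case $\alpha_n\to0$ and the L\'opez conditions $|\alpha_n|\to|\alpha|$, $\alpha_{n+1}/\alpha_n\to1$. By Rakhmanov's theorem and its extension to arcs \cite[Cor.~9.1.11, Thms.~9.9.1 and 13.4.4]{OPUC}, one of these holds whenever the essential support of $\mu$ is the arc $\{\e^{\ii\theta}\mid\phi\le\theta\le2\pi-\phi\}$, with $\phi=2\arcsin|\alpha|<\pi$, and $\dd\mu/\dd\theta>0$ almost everywhere on it. For $\alpha=0$ the functions $\cA^h$ and $\cB^h$ are the even and odd parts of $h$, so $Q_0(h)=\sum_{k\ge1}kh_kh_{-k}$. We thus recover the classical theorem for $h\in\BB$, without using it.
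\end{remark}

\subsection{General right limits}

Let $\Omega$ be the set of sequences $\beta=\{\beta_k\}_{k\in\Z}$ with $|\beta_k|\le1$. With the metric $\sum_k2^{-|k|}|\beta_k-\beta'_k|$ it is compact, and convergence in $\Omega$ is coordinatewise convergence. In the next theorem the measure may vary with $j$.

\begin{theorem}[{cf.\ \cite[Thms.~2.7 and 2.8]{DK}}]\label{thm:right}
There is a continuous function $q:\BB\times\Omega\to\C$ with the following property. If $\alpha_{n_j+k}(\mu_j)\to\beta_k$ as $j\to\infty$ for each $k\in\Z$, then
$$
\lim_{j\to\infty}\Psi_{n_j}(h,\mu_j)=q(h,\beta),\qquad h\in\BB,
$$
and the limit is positive when $h$ is real.
\end{theorem}

The proof is in Section~\ref{sec:soft}.

\begin{remark}
In \cite{DK} the limit is obtained by analytic continuation of a cumulant series, and a more concrete description is asked for. Here it is the Fredholm determinant in \eqref{eq:idea}.
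\end{remark}

\subsection{Overview of the paper}

Section~\ref{sec:prelim} lists the standard facts on which we rely. In Section~\ref{sec:det} we define $q$, show that it is continuous and prove \eqref{eq:idea}. Theorems~\ref{thm:compare} and~\ref{thm:right} are read off in Section~\ref{sec:soft}, and Section~\ref{sec:arc} evaluates $q$ on constant sequences. No result of \cite{DK} is used.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Functions}
Since the weight $\sqrt{1+|k|}$ is submultiplicative, $\BB$ is a Banach algebra. In particular, $h\mapsto\e^h$ is a continuous map of $\BB$ into itself. Laurent polynomials are dense in $\BB$.

\subsubsection*{Operators}
We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and use the following facts \cite[Chs.~III and IV]{GK}.
\begin{itemize}
\item[(a)] $\|XY\|_1\le\|X\|_2\|Y\|_2$ and $\|X\|_2\le\sqrt{\rank X}\,\|X\|$.
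\item[(b)] If $X_j\to X$ strongly and $Y_j\to Y$ in trace norm, then $X_jY_j\to XY$ in trace norm.
\item[(c)] For trace class $Y$, the determinant $\det(I+Y)$ is continuous in trace norm, and is nonzero if $I+Y$ is invertible. If $G(t)$ is invertible and $G(t)-I$ is continuously differentiable in trace norm, then $(\det G)'=\det G\cdot\Tr G^{-1}G'$.
\end{itemize}

\subsubsection*{The CMV representation}
For $|a|\le1$ consider the unitary matrix
$$
\Theta(a)=\begin{pmatrix}\bar a&\sqrt{1-|a|^2}\\ \sqrt{1-|a|^2}&-a\end{pmatrix},
$$
and from the Verblunsky coefficients of $\mu$ form
$$
\cL=\Theta(\alpha_0)\oplus\Theta(\alpha_2)\oplus\cdots,\qquad
\cM=1\oplus\Theta(\alpha_1)\oplus\Theta(\alpha_3)\oplus\cdots,
$$
where $1$ is a $1\times1$ block. Orthonormalizing $1,z,z^{-1},z^2,z^{-2},\ldots$ gives a basis of $L^2(\mu)$ in which multiplication by $z$ has the matrix $\cL\cM$. Orthonormalizing $1,z^{-1},z,z^{-2},z^2,\ldots$ gives a basis in which it has the matrix $\cM\cL$. See \cite{CMV} or \cite[Sect.~4.2]{OPUC}.

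\section{Two-sided CMV matrices and a Fredholm determinant}\label{sec:det}

\subsection{Two-sided CMV matrices}

Let $\{e_k\}$ be the standard basis of $\ell^2(\Z)$. For $\beta\in\Omega$, let $\Theta(\beta_k)$ act on the span of $e_k,e_{k+1}$, and define the unitary operators
$$
\cL_\beta=\bigoplus_{k\text{ even}}\Theta(\beta_k),\qquad
\cM_\beta=\bigoplus_{k\text{ odd}}\Theta(\beta_k),\qquad
\cC_\beta=\cL_\beta\cM_\beta.
$$
Let $P$ be the orthogonal projection onto $\ell^2(\{k<0\})$ and $P^\perp=I-P$. For an operator $X$ on $\ell^2(\Z)$ we write $X_P$ for $PXP$, regarded as an operator on $\ran P$.

\begin{lemma}\label{lem:blocks}
As functions of $(f,\beta)\in\BB\times\Omega$, the operator $f(\cC_\beta)$ is strongly continuous, and the blocks $Pf(\cC_\beta)P^\perp$ and $P^\perp f(\cC_\beta)P$ are continuous in Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
Let $k\in\Z$. The entries of the unitary matrix $\cC_\beta^k$ are continuous in $\beta$ and vanish at distance more than $2|k|$ from the diagonal. Hence $\cC_\beta^k$ is strongly continuous in $\beta$. Each of its two off-diagonal blocks is supported in a fixed $2|k|\times2|k|$ square, so it is continuous in Hilbert--Schmidt norm, and this norm is at most $\sqrt{2|k|}$ by (a).

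It follows that $f(\cC_\beta)=\sum_kf_k\cC_\beta^k$ converges in operator norm, and its off-diagonal blocks converge in Hilbert--Schmidt norm, uniformly in $\beta$. This gives continuity in $\beta$. The continuity is joint because the three maps are linear in $f$, with norm at most $\sqrt2$ for every $\beta$.
\end{proof}

\subsection{The function $q$}

For $h\in\BB$ and $\beta\in\Omega$ we set
\begin{equation}\label{eq:q}
A=h(\cC_\beta),\qquad G(t)=\e^{-tA_P}(\e^{tA})_P,\qquad q(h,\beta)=\det G(1).
\end{equation}

\begin{proposition}\label{prop:cont}
For $t\in[0,1]$ the operator $G(t)-I$ is trace class and continuously differentiable in trace norm. The function $q$ is continuous on $\BB\times\Omega$.
\end{proposition}

\begin{proof}
Differentiating in operator norm, we get
\begin{equation}\label{eq:Gprime}
G'(t)=\e^{-tA_P}\big(PA\e^{tA}P-PAP\e^{tA}P\big)=\e^{-tA_P}\,\big(PAP^\perp\big)\big(P^\perp\e^{tA}P\big).
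\end{equation}
View the three factors on the right as functions of $(t,h,\beta)$. The last two are continuous in Hilbert--Schmidt norm, by Lemma~\ref{lem:blocks} with $f=h$ and $f=\e^{th}$. The first is strongly continuous, by the same lemma, the exponential series and the bound $\|A_P\|\le\|h\|_\BB$. By (a) and (b), $G'(t)$ is jointly continuous in trace norm. Therefore $G(t)-I=\int_0^tG'(s)\,\dd s$ is trace class, and in trace norm it is continuously differentiable in $t$ and continuous in $(h,\beta)$. Now apply (c).
\end{proof}

\subsection{The identity for $\Psi_n$}

Given $\mu$ and $n\ge1$, define $\beta^{n,\mu}\in\Omega$ by
$$
\beta^{n,\mu}_k=\begin{cases}\alpha_{n+k}(\mu),&k\ge-n,\\ -1,&k<-n.\end{cases}
$$

\begin{proposition}\label{prop:identity}
For all $h\in\BB$ we have $\Psi_n(h,\mu)=q(h,\beta^{n,\mu})$.
\end{proposition}

\begin{proof}
Let $\beta=\beta^{n,\mu}$. Since $\Theta(\beta_{-n-1})=\operatorname{diag}(-1,1)$, the operators $\cL_\beta$ and $\cM_\beta$, and hence $A$, respect the decomposition $\ell^2(\{k<-n\})\oplus\ell^2(\{k\ge-n\})$. The first summand lies in $\ran P$, so $G(1)$ acts on it as $\e^{-A}\e^A=I$.

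On the second summand, $\cC_\beta$ is $\cL\cM$ for even $n$ and $\cM\cL$ for odd $n$. In both cases it represents multiplication by $z$ in $L^2(\mu)$, and $P$ becomes the projection $\Pi$ onto the span of the first $n$ basis vectors. Thus
$$
q(h,\beta)=\e^{-\Tr\Pi h\Pi}\,\det\big(\Pi\e^h\Pi\big)_{\ran\Pi}.
$$
The range of $\Pi$ is spanned by $z^{-m},\ldots,z^{n-1-m}$ for some integer $m$. Multiplication by $z^m$ is unitary and commutes with multiplication by $h$, so we may take $m=0$ in this formula. Then $\Tr\Pi h\Pi=\int h(z)K_n(z,z)\,\dd\mu(z)$, and the matrix of $\Pi\e^h\Pi$ in the basis $1,z,\ldots,z^{n-1}$ is $T_n(\dd\mu)^{-1}T_n(\e^h\dd\mu)$. This gives \eqref{eq:Psi}.
\end{proof}

\section{Proofs of Theorems \ref{thm:compare} and \ref{thm:right}}\label{sec:soft}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
By hypothesis, the distance between $\beta^{n_j,\mu}$ and $\beta^{n_j,\tilde\mu}$ tends to zero. By Proposition~\ref{prop:cont}, $q(h,\cdot)$ is uniformly continuous on the compact space $\Omega$. The claim follows from Proposition~\ref{prop:identity}.
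\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right}]
The hypothesis says that $\beta^{n_j,\mu_j}\to\beta$ in $\Omega$, so the same two propositions give $\Psi_{n_j}(h,\mu_j)\to q(h,\beta)$. Let $h$ be real. Then each $\Psi_{n_j}(h,\mu_j)$ is positive, so $q(h,\beta)\ge0$. Moreover $A$ is self-adjoint, so $(\e^A)_P\ge\e^{-\|A\|}I$. Hence $G(1)$ is invertible and $q(h,\beta)\ne0$.
\end{proof}

\section{Proofs of Theorem \ref{thm:arc} and Corollary \ref{cor:lopez}}\label{sec:arc}

\subsection{Commuting triangular parts}

\begin{lemma}\label{lem:pincus}
Suppose that the operator $A$ in \eqref{eq:q} is a sum $L+U$ of commuting bounded operators with $PLP^\perp=0$ and $P^\perp UP=0$. Then
$$
q(h,\beta)=\exp\big(\tfrac12\Tr PAP^\perp AP\big).
$$
\end{lemma}

\begin{proof}
From $PL=PLP$, $UP=PUP$ and $LU=UL$ we get $(\e^{tA})_P=(\e^{tL}\e^{tU})_P=\e^{tL_P}\e^{tU_P}$ and
$$
[L_P,U_P]=PULP-PUPLP=PUP^\perp LP=PAP^\perp AP.
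$$
The last operator is trace class by Lemma~\ref{lem:blocks}. Now $G(t)=\e^{-t(L_P+U_P)}\e^{tL_P}\e^{tU_P}$ is invertible, and
$$
G(t)^{-1}G'(t)=\e^{-tU_P}\big(U_P-\e^{-tL_P}U_P\e^{tL_P}\big)\e^{tU_P}
=\int_0^t\e^{-tU_P}\e^{-sL_P}\,[L_P,U_P]\,\e^{sL_P}\e^{tU_P}\,\dd s.
$$
The integrand is similar to $[L_P,U_P]$, so (c) gives $(\det G)'=t\,\Tr[L_P,U_P]\cdot\det G$. Since $\det G(0)=1$, the lemma follows.
\end{proof}

\subsection{The symbol of a constant CMV matrix}\label{sec:symbol}

\begin{proposition}\label{prop:const}
If $\beta_k=\alpha$ for all $k$ and $h$ is a Laurent polynomial, then $q(h,\beta)=\e^{Q_\alpha(h)}$.
\end{proposition}

\begin{proof}
Identify $\ell^2(\Z)$ with $L^2(\T;\C^2)$ by $e_{2k}\mapsto(\e^{\ii k\theta},0)^T$ and $e_{2k+1}\mapsto(0,\e^{\ii k\theta})^T$. Then $P$ is the projection onto the negative frequencies, and $\cC_\beta=\cL_\beta\cM_\beta$ is multiplication by
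$$
\begin{pmatrix}\bar\alpha&\rho\\ \rho&-\alpha\end{pmatrix}
\begin{pmatrix}-\alpha&\rho\e^{\ii\theta}\\ \rho\e^{-\ii\theta}&\bar\alpha\end{pmatrix}
=(\cos\omega)I+2\ii\big(\cos\tfrac\omega2\big)N,
\qquad
N=\begin{pmatrix}-\rho\sin\frac\theta2&-\ii\bar\alpha\e^{\ii\theta/2}\\ \ii\alpha\e^{-\ii\theta/2}&\rho\sin\frac\theta2\end{pmatrix}.
$$
Here we used $\cos\frac\omega2=\rho\cos\frac\theta2$ and $\cos\omega=\rho^2\cos\theta-|\alpha|^2$. Since $N^2=(\sin^2\frac\omega2)I$, the matrix $J=N/\sin\frac\omega2$ satisfies $J^2=I$, and the symbol equals $(\cos\omega)I+\ii(\sin\omega)J$. Its $j$-th power is $(\cos j\omega)I+\ii(\sin j\omega)J$ for all $j\in\Z$. Identifying operators with their symbols, we obtain from \eqref{eq:AB} that
\begin{equation}\label{eq:symbol}
A=h(\cC_\beta)=\cA^hI+gN.
\end{equation}

Next we split $A$. The function $\cos j\omega$ is an even polynomial of degree $2j$ in $\cos\frac\omega2=\rho\cos\frac\theta2$, and $\sin j\omega/\sin\frac\omega2$ is an odd polynomial of degree $2j-1$ in the same variable (these are Chebyshev polynomials). So $\cA^h$ is a finite combination of $\e^{\ii m\theta}$ with $m\in\Z$, and $g$ is a finite combination with $m\in\Z+\frac12$. Let $\cA^+$ and $g^+$ collect the terms with $m>0$, and put
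$$
L=\cA^+I+g^+N,\qquad U=(\cA^h-\cA^+)I+(g-g^+)N.
$$
These commute, being scalar combinations of $I$ and $N$. Because $N$ contains only the frequencies $\pm\frac12$, the frequencies of $L$ are integers $\ge0$ and those of $U$ are integers $\le0$. Thus $PLP^\perp=0=P^\perp UP$, and Lemma~\ref{lem:pincus} applies. In terms of the $2\times2$ Fourier coefficients $A_k$ of \eqref{eq:symbol}, its exponent is
\begin{equation}\label{eq:trace}
\tfrac12\Tr PAP^\perp AP=\tfrac12\sum_{j<0\le l}\Tr A_{j-l}A_{l-j}=\tfrac12\sum_{k\ge1}k\Tr A_{-k}A_k.
\end{equation}

To compute it, put $u=g\sin\frac\theta2$ and $v=g\cos\frac\theta2$. Then $\cB^h=u+|\alpha|v$ and
$$
A=\cA^hI+u\sigma+v\tau,\qquad
\sigma=\begin{pmatrix}-\rho&\bar\alpha\\ \alpha&\rho\end{pmatrix},\quad
\tau=\begin{pmatrix}0&-\ii\bar\alpha\\ \ii\alpha&0\end{pmatrix}.
$$
We have $\Tr\sigma=\Tr\tau=\Tr\sigma\tau=0$, $\sigma^2=I$ and $\tau^2=|\alpha|^2I$. Also, the trigonometric polynomial $u$ is odd and $v$ is even, so $u_kv_{-k}+u_{-k}v_k=0$. Therefore
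$$
\tfrac12\Tr A_{-k}A_k=\cA^h_k\cA^h_{-k}+u_ku_{-k}+|\alpha|^2v_kv_{-k}=\cA^h_k\cA^h_{-k}+\cB^h_k\cB^h_{-k},
$$
and \eqref{eq:trace} equals $Q_\alpha(h)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arc}}

\begin{proof}
We first bound $Q_\alpha$. For $h=z^j$, the functions $\cA^h$ and $\cB^h$ are trigonometric polynomials of degree at most $|j|$, by the degrees noted in the last proof. Both are bounded by $\sqrt2$, since
$$
\big(\sin\tfrac\theta2+|\alpha|\cos\tfrac\theta2\big)^2\le2\big(\sin^2\tfrac\theta2+|\alpha|^2\cos^2\tfrac\theta2\big)=2\sin^2\tfrac\omega2.
$$
By Parseval's identity, the seminorm $\|f\|_*=(\sum_k|k||f_k|^2)^{1/2}$ of each is at most $\sqrt{2|j|}$. For general $h\in\BB$, the series $\cA^h=\sum_jh_j\cA^{z^j}$ and $\cB^h=\sum_jh_j\cB^{z^j}$ therefore converge uniformly, and
$$
\|\cA^h\|_*\le\sqrt2\,\|h\|_\BB,\qquad \|\cB^h\|_*\le\sqrt2\,\|h\|_\BB.
$$
By the Cauchy--Schwarz inequality, \eqref{eq:Q} converges absolutely and defines a continuous quadratic form on $\BB$.

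Let $\beta$ be the constant sequence $\alpha$. The continuous functions $q(\cdot,\beta)$ and $\e^{Q_\alpha}$ agree on Laurent polynomials by Proposition~\ref{prop:const}, hence on all of $\BB$. Theorem~\ref{thm:right} now gives $\Psi_{n_j}(h,\mu)\to\e^{Q_\alpha(h)}$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:lopez}}

\begin{proof}
By compactness, every subsequence of $\{\beta^{n,\mu}\}_n$ has a further subsequence that converges in $\Omega$. The hypotheses force its limit to be a constant sequence of modulus $|\alpha|$. Since $Q_\alpha$ depends only on $|\alpha|$, Theorem~\ref{thm:arc} shows that $\Psi_n(h,\mu)\to\e^{Q_\alpha(h)}$ along that further subsequence. Hence the whole sequence converges to this value.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} E.~Basor and J.~W.~Helton, \emph{A new proof of the Szeg\H{o} limit theorem and new results for Toeplitz operators with discontinuous symbol}, J. Operator Theory 3 (1980), 23--39.

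\bibitem{BOtte} A.~B\"ottcher and P.~Otte, \emph{The first Szeg\H{o} limit theorem for non-selfadjoint operators in the F{\o}lner algebra}, Math. Scand. 97 (2005), 115--126.

\bibitem{BD} J.~Breuer and M.~Duits, \emph{Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients}, J. Amer. Math. Soc. 30 (2017), 27--66.

\bibitem{BO} J.~Breuer and D.~Ofner, \emph{Mesoscopic universality for circular orthogonal polynomial ensembles}, arXiv:2409.09803.

\bibitem{CMV} M.~J.~Cantero, L.~Moral and L.~Vel\'azquez, \emph{Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle}, Linear Algebra Appl. 362 (2003), 29--56.

\bibitem{CJV} K.~Courteaut, K.~Johansson and F.~Viklund, \emph{Planar Coulomb gas on a Jordan arc at any temperature}, arXiv:2504.19887.

\bibitem{Da} V.~Daniele, \emph{On the factorization of Wiener--Hopf matrices in problems solvable with Hurd's method}, IEEE Trans. Antennas Propag. 26 (1978), 614--616.

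\bibitem{DIK} P.~Deift, A.~Its and I.~Krasovsky, \emph{Toeplitz matrices and Toeplitz determinants under the impetus of the Ising model: some history and some recent results}, Comm. Pure Appl. Math. 66 (2013), 1360--1438.

\bibitem{DK} M.~Duits and R.~Kozhan, \emph{Relative Szeg\H{o} asymptotics for Toeplitz determinants}, Int. Math. Res. Not. IMRN (2019), 5441--5496; arXiv:1611.01020.

\bibitem{E} T.~Ehrhardt, \emph{A generalization of Pincus' formula and Toeplitz operator determinants}, Arch. Math. (Basel) 80 (2003), 302--309.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Transl. Math. Monogr. 18, Amer. Math. Soc., 1969.

\bibitem{Kh} A.~A.~Khrapkov, \emph{Certain cases of the elastic equilibrium of an infinite wedge with a nonsymmetric notch at the vertex, subjected to concentrated forces}, J. Appl. Math. Mech. 35 (1971), 625--637.

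\bibitem{Otte} P.~Otte, \emph{An abstract Szeg\H{o} theorem}, J. Math. Anal. Appl. 289 (2004), 167--179.

\bibitem{OPUC} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Parts 1 and 2}, Amer. Math. Soc. Colloq. Publ. 54, 2005.

\bibitem{WidomArc} H.~Widom, \emph{The strong Szeg\H{o} limit theorem for circular arcs}, Indiana Univ. Math. J. 21 (1971), 277--283.

\bibitem{WidomBlock} H.~Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants. II}, Adv. Math. 21 (1976), 1--29.

\end{thebibliography}

\end{document}
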